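\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[linktocpage=true,colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hv}{h^\vee}
\newcommand{\Ext}{{\textstyle\bigwedge^2}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
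\title[Bethe Ansatz and the spectral radius of the cyclic element]
{Bethe Ansatz and the spectral radius of the cyclic element.\\
A short proof in the simply--laced case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Masoero, Raimondo and Valeri proved that the subdominant solutions of the
ground state $\widehat{\mf g}$-valued connection, with $\mf g$ simply laced,
obey the $\Psi$-system, and that their spectral determinants solve the Bethe
Ansatz equations. We give a short and self-contained proof of this theorem.
The required properties of the cyclic element are deduced from one inequality
between spectral radii. The element is never diagonalized, and Coxeter
transformations are not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ODE/IM correspondence began with the discovery \cite{DT,BLZ} that the
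spectral determinant of an anharmonic oscillator obeys the Bethe Ansatz
equations of the quantum KdV model. For the classical Lie algebras, the Bethe
Ansatz was reduced in \cite{DDMST} to a family of identities between decaying
solutions, the $\Psi$-system, which was proved there in type $A$ and
conjectured in the other types. Feigin and Frenkel \cite{FF} interpreted the
differential operators as affine opers, and Sun \cite{Sun} studied them as
first order systems in the fundamental representations.

The case of a simple Lie algebra $\mf g$ of type $ADE$ and rank $n$ was settled
by Masoero, Raimondo and Valeri \cite{MRV}. Their theorem concerns the
connection
\begin{equation}\label{eq:L}
\mc L(x,E)=\partial_x+\frac{\ell}{x}+e+p(x,E)\,e_0\,,
\qquad p(x,E)=x^{M\hv}-E\,.
\end{equation}
Here $e_0,\dots,e_n$ are Chevalley generators of $\widehat{\mf g}$,
$e=e_1+\dots+e_n$, the element $\ell$ lies in the Cartan subalgebra of $\mf g$,
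$\hv$ is the Coxeter number, and $M>0$. The theorem says that
$\mc L\Psi=0$ has a subdominant solution $\Psi^{(i)}$, entire in $E$, in a
suitable evaluation $V^{(i)}$ of each fundamental representation, and that
\begin{equation}\label{eq:Psiintro}
m_i\big(\Psi^{(i)}_{-\frac12}\wedge\Psi^{(i)}_{\frac12}\big)
=\bigotimes_{j=1}^n\big(\Psi^{(j)}\big)^{\otimes B_{ij}}\,.
\end{equation}
In this formula $C$ is the Cartan matrix, $B=2-C$ is the incidence matrix, the
subscripts denote rotated solutions, and $m_i$ is a natural morphism. As a
consequence, certain coefficients $Q^{(i)},\widetilde Q^{(i)}$ in the expansion
of $\Psi^{(i)}$ at $x=0$ satisfy the $Q\widetilde Q$-system, and at the zeros
$E^*$ of $Q^{(i)}$ one obtains the Bethe Ansatz equations
\begin{equation}\label{eq:BA}
\prod_{j=1}^n\Omega^{\beta_jC_{ij}}\,
\frac{Q^{(j)}\big(\Omega^{C_{ij}/2}E^*\big)}
{Q^{(j)}\big(\Omega^{-C_{ij}/2}E^*\big)}=-1\,.
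\end{equation}

The main difficulty is algebraic. One must show that the cyclic element
$\Lambda=e+e_0$ has in $V^{(i)}$ a simple real eigenvalue $\lambda^{(i)}$ to
the right of all the others, that
\begin{equation}\label{eq:PF}
2\cos\frac{\pi}{\hv}\,\lambda^{(i)}=\sum_{j=1}^nB_{ij}\lambda^{(j)}\,,
\end{equation}
and that the eigenvectors are matched by $m_i$. In \cite{MRV} this is achieved
by diagonalizing $\Lambda$. Kostant's theorems \cite{Kos} give a second Cartan
subalgebra, in which $\Lambda$ is an eigenvector of a Coxeter transformation.
New simple roots are chosen so as to express this transformation through $B$,
the eigenvector is computed as in affine Toda theory (see \cite{BLM,FLO}), and
the weights are evaluated on it.

The later papers \cite{MRV2,MR1,MR2,ESV} build on this result; see also
\cite{IL} for the massive theory. Recently Zeitlin \cite{Z} derived the
$Q\widetilde Q$-system differently, as part of a broader theory, from a group
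valued basis of sectorial solutions whose shifted monodromy has Steinberg form.
That derivation also rests on Kostant's theorems and on a bipartite Coxeter
element.

\medskip

In this paper we show that the diagonalization can be omitted. We \emph{define}
$\lambda^{(i)}$ as the spectral radius of $\Lambda$ in $V^{(i)}$. The spectrum
is invariant under rotation by $2\pi/\hv$, so the spectral radius in
$\Ext V^{(i)}$ is at least the left side of \eqref{eq:PF}. A comparison of
highest weights shows that it is at most the right side. Since $B$ has a
positive eigenvector with eigenvalue $2\cos(\pi/\hv)$, these $n$ inequalities
are all equalities, and the remaining assertions follow from this fact. For
instance, an eigenvalue of modulus $\lambda^{(i)}$ is simple, because a double
one would produce in $\Ext V^{(i)}$ an eigenvalue of modulus $2\lambda^{(i)}$,
which is too large. To our knowledge this argument is new. It does not even
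require $\Lambda$ to be semisimple. Our only prerequisites are the textbook
theory of simple Lie algebras \cite{FH} and of holomorphic linear ODEs.

\medskip

Section \ref{sec:lie} recalls the setting of \cite{MRV}. In Section
\ref{sec:asym} we construct the subdominant solution (Theorem \ref{thm:asym}).
The method, two gauge transformations followed by an integral equation, is that
of \cite{MRV}, and the first transformation goes back to \cite{Sun}. We shorten
the proof by integrating along straight rays in a coordinate independent of
$E$, so that no Stokes geometry is needed. The sector obtained is twice as wide
as in \cite{MRV}; asymptotics in such sectors are known from \cite{MR2}.

Section \ref{sec:psi} contains the new argument (Proposition \ref{prop:main})
and the $\Psi$-system (Theorem \ref{thm:psi}). In Section \ref{sec:Q} we deduce
the $Q\widetilde Q$-system and the Bethe Ansatz (Theorem \ref{thm:QQ} and
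Corollary \ref{cor:BA}). This step follows \cite{MRV}, written in terms of the
$Q$-vectors of \cite{ESV}. Generalized Frobenius series, as in \cite{MR1}, let
us drop the assumption $M\hv\in\mb Z$ made at this point in \cite{MRV}. The
classical positive eigenvector of $B$ is verified in Appendix \ref{app}.

\medskip

Two corrections to the formulas of \cite{MRV} are built into our statements.
If $\frac{M+1}{M\hv}$ is an integer, then \eqref{eq:Psiintro} and its
consequences acquire an explicit exponential factor; a factor of this kind also
occurs in \cite{Z}. In addition, our phases differ from the printed ones by a
sign and a factor $2$. See Remark \ref{rem:compare} and Example \ref{ex}. We do
not discuss the Airy type examples of \cite{MRV}, nor the non simply--laced
case.

\section{Lie algebras, evaluation representations and connections}\label{sec:lie}

\subsection{Fundamental representations and the morphisms
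\texorpdfstring{$m_i$}{mi}}\label{sec:mi}
Let $\mf g$ be a simple Lie algebra of type $ADE$, with Cartan subalgebra
$\mf h$, Chevalley generators $e_i,h_i,f_i$, simple roots $\alpha_i$ and
fundamental weights $\omega_i$, where $i\in I=\{1,\dots,n\}$. We write
$\eta'\leq\eta$ when $\eta-\eta'$ is a sum of simple roots, and $L(\eta)$ for
the irreducible module of highest weight $\eta$. All modules are finite
dimensional. Put
\[
\eta_i=2\omega_i-\alpha_i=\sum_{j\in I}B_{ij}\omega_j\,.
\]

Let $v_i\in L(\omega_i)$ be a highest weight vector. Since $f_jv_i=0$ for
$j\neq i$, every weight of $L(\omega_i)$ other than $\omega_i$ is
$\leq\omega_i-\alpha_i$, and the weight space of $\omega_i-\alpha_i$ is the line
$\mb Cf_iv_i$. Hence in both modules
\[
\Ext L(\omega_i)\qquad\text{and}\qquad
\bigotimes_{j\in I}L(\omega_j)^{\otimes B_{ij}}
\]
all weights are $\leq\eta_i$, and $\eta_i$ has multiplicity one. Each of them
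therefore contains exactly one copy of $L(\eta_i)$. We let $m_i$ be the
morphism from the first module to the second which identifies these copies by
$f_iv_i\wedge v_i\mapsto\bigotimes_jv_j^{\otimes B_{ij}}$ and kills the other
irreducible summands. In type $A_1$ the empty tensor product is $\mb C$.

\subsection{Evaluation representations and the cyclic element}
Let $\theta$ be the highest root and $e_{-\theta}\neq0$ a vector of root
$-\theta$, whose scale will be fixed in \eqref{eq:norm}. The additional
generator of $\widehat{\mf g}$ is $e_0=e_{-\theta}\otimes t$. For a
$\mf g$-module $U$ and $k\in\mb R$, the evaluation representation $U_k$ is
obtained by setting $t=\ee^{2\pi\ii k}$. Thus $e_0$ acts on $U_k$ as
$\ee^{2\pi\ii k}e_{-\theta}$, and nothing else about $\widehat{\mf g}$ will be
needed. If $V=U_l$ we write $V_k=U_{l+k}$; in particular $V_1=V$.

Let $p_i\in\{0,1\}$ be the parity of the distance between the nodes $1$ and $i$
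of the Dynkin diagram, and set
\[
V^{(i)}=L(\omega_i)_{p_i/2}\,,\qquad
M^{(i)}=\bigotimes_{j\in I}\big(V^{(j)}\big)^{\otimes B_{ij}}\,.
\]
If $B_{ij}\neq0$, then $V^{(j)}$ and $V^{(i)}_{1/2}=V^{(i)}_{-1/2}$ are
evaluated at the same $t$. So $m_i:\Ext V^{(i)}_{1/2}\to M^{(i)}$ commutes with
$e_0$ as well.

Define $\rho\in\mf h$ (called $h$ in \cite{MRV}) by $\alpha_i(\rho)=1$ for all
$i\in I$. Then
\begin{equation}\label{eq:rho}
[\rho,e]=e\,,\qquad[\rho,e_0]=(1-\hv)e_0\,.
\end{equation}
For a number or an operator $a$ we use the abbreviations
\[
\omega^a=\exp\frac{2\pi\ii\,a}{\hv(M+1)}\,,\qquad
\Omega^a=\omega^{M\hv a}\,,\qquad
\gamma^a=\omega^{(M+1)a}=\exp\frac{2\pi\ii\,a}{\hv}\,.
\]
Let $\Spec V$ be the list of eigenvalues of $\Lambda=e+e_0$ in an evaluation
representation $V$, repeated according to algebraic multiplicity. By
\eqref{eq:rho} we have
$\gamma^{k\rho}(e+\ee^{2\pi\ii k}e_0)\gamma^{-k\rho}=\gamma^k\Lambda$.
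Therefore
\begin{equation}\label{eq:rot}
\Spec V_k=\gamma^k\Spec V\,,\qquad\text{and in particular}\qquad
\Spec V=\gamma\Spec V\,.
\end{equation}
If $\psi\in V$ is an eigenvector with eigenvalue $\lambda$, then
$\psi_k:=\gamma^{-k\rho}\psi\in V_k$ is an eigenvector with eigenvalue
$\gamma^k\lambda$.

\subsection{The differential equation}
Fix $M>0$ and $\ell\in\mf h$. In an evaluation representation $V$, the
connection \eqref{eq:L} gives the linear system
\begin{equation}\label{eq:ODE}
\mc L(x,E)\Psi(x,E)=0\,,
\end{equation}
where $x$ ranges over the universal cover of $\mb C^*$. We have
$p(\omega^kx,\Omega^kE)=\Omega^kp(x,E)$ and
$\omega^{k\hv}\Omega^k=\ee^{2\pi\ii k}$. Together with \eqref{eq:rho}, this
shows that if $\Psi$ solves \eqref{eq:ODE} in $V$ for all $E$, then
\begin{equation}\label{eq:Psik}
\Psi_k(x,E)=\omega^{-k\rho}\,\Psi(\omega^kx,\Omega^kE)
\end{equation}
solves it in $V_k$.

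\section{Asymptotic analysis}\label{sec:asym}

Expand $p^{1/\hv}$ at $x=\infty$ and keep the terms of degree at least $-1$:
\[
q(x,E)=\sum_{0\leq j\leq\frac{M+1}{M\hv}}
\binom{1/\hv}{j}(-E)^j\,x^{M(1-\hv j)}\,.
\]
For large $|x|$, powers of $q$ are taken with $\log q=M\log x+o(1)$. The action
$S(x,E)$ is the termwise primitive of $q$, in which $x^a$ becomes
$x^{a+1}/(a+1)$ and $x^{-1}$ becomes $\log x$. Let $\kappa(E)$ be the
coefficient of $x^{-1}$ in $q$. It vanishes unless $\frac{M+1}{M\hv}\in\mb Z$.
Term by term one finds
\begin{equation}\label{eq:Srot}
\begin{split}
q(\omega^kx,\Omega^kE)&=\omega^{kM}q(x,E)\,,\\
S(\omega^kx,\Omega^kE)&=\gamma^k\Big(S(x,E)+\frac{2\pi\ii\,k\,\kappa(E)}{\hv(M+1)}\Big)\,.
\end{split}
\end{equation}

\begin{definition}[\cite{MRV}]
An eigenvalue is \emph{maximal} if it is real, algebraically simple, and
strictly larger than the real part of every other eigenvalue.
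\end{definition}

\begin{theorem}\label{thm:asym}
Suppose that $\Lambda$ has a maximal eigenvalue $\lambda$, with eigenvector
$\psi$, in the evaluation representation $V$. For each $E$, exactly one
solution of \eqref{eq:ODE} satisfies
\begin{equation}\label{eq:asym}
\Psi(x,E)=\ee^{-\lambda S(x,E)}\,q(x,E)^{-\rho}\big(\psi+o(1)\big)
\qquad\text{as }x\to+\infty\,.
\end{equation}
This solution, called subdominant, is entire in $E$, and \eqref{eq:asym} holds
uniformly in every closed subsector of $|\arg x|<\frac{\pi}{M+1}$.
\end{theorem}

\begin{corollary}\label{cor:asym}
For $k=\pm\frac12$ and $x\to+\infty$,
\[
\Psi_k(x,E)=\omega^{-k\gamma^k\lambda\kappa(E)}\,
\ee^{-\gamma^k\lambda S(x,E)}\,q(x,E)^{-\rho}\big(\psi_k+o(1)\big)\,.
\]
\end{corollary}
\begin{proof}
Since $\hv\geq2$, the ray $\omega^k\mb R_{>0}$ lies in the sector of the
theorem. Substitute \eqref{eq:asym} and \eqref{eq:Srot} in \eqref{eq:Psik}.
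\end{proof}

\subsection{Proof of Theorem \ref{thm:asym}}
Fix $K>0$. The estimates below are for large $|x|$, uniformly in $|E|<K$.

Write $\ell-M\rho=\sum_{i\in I}b_ih_i$ and put $N=\sum_{i\in I}b_if_i$. As
$[e_0,f_i]=0$, we have $[\Lambda,N]=\ell-M\rho$. By the definition of $q$ there
is $0<\delta\leq1$ such that $pq^{1-\hv}-q$ and $q'/q-M/x$ are both
$O(x^{-1-\delta})$. So \eqref{eq:rho} gives
\[
q^{\rho}\mc Lq^{-\rho}
=\partial_x+qe+pq^{1-\hv}e_0+\frac\ell x-\frac{q'}{q}\rho
=\partial_x+q\Lambda+\frac{[\Lambda,N]}{x}+O(x^{-1-\delta})\,.
\]
The matrix $G=1-N/(xq)$ tends to $1$ and satisfies
\[
G'=O(x^{-2-M})\,,\qquad
\Big(q\Lambda+\frac{[\Lambda,N]}{x}\Big)G=G\,q\Lambda+O(x^{-2-M})\,.
\]
Set $\Psi=\ee^{-\lambda S}q^{-\rho}Gu$, and regard all functions as functions of
$z=x^{M+1}/(M+1)$. Condition \eqref{eq:asym} becomes $u\to\psi$, the sector
becomes $|\arg z|<\pi$, and \eqref{eq:ODE} becomes
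\begin{equation}\label{eq:u}
\frac{d}{dz}\Big(\ee^{S(\Lambda-\lambda)}u\Big)=-\ee^{S(\Lambda-\lambda)}Ru\,,
\qquad R=O(z^{-1-\varepsilon})\,,
\end{equation}
with $\varepsilon=\delta/(M+1)$ and $R$ holomorphic in $(z,E)$. Note also that
$dS/dz\to1$.

The operator $\Lambda-\lambda$ vanishes on $\psi$, and its eigenvalues on the
invariant complement of $\psi$ have negative real part. Hence
$\ee^{\zeta(\Lambda-\lambda)}$ is bounded for $\zeta$ in a narrow convex cone
$\mc C$ around the positive axis. Fix $\frac\pi2<\phi<\pi$ and let
$D=\{z:|\arg(z-a)|<\phi\}$, with $a>0$ so large that $dS/dz\in\mc C$ on $D$.
For $z\in D$ and $s\geq0$ we then have
\[
z+s\in D\,,\qquad S(z+s)-S(z)\in\mc C\,,\qquad
|z+s|\geq(|z|+s)\cos\tfrac\phi2\,.
\]
It follows that the operator
\[
(Tu)(z)=\int_0^\infty\ee^{(S(z+s)-S(z))(\Lambda-\lambda)}R(z+s)\,u(z+s)\,ds
\]
satisfies
\begin{equation}\label{eq:T}
|(Tu)(z)|\leq c\,|z|^{-\varepsilon}\sup_{s\geq0}|u(z+s)|\,,
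\end{equation}
with $c$ independent of $a$. Since $|z|\geq a\sin\phi$ on $D$, we may enlarge
$a$ until $c|z|^{-\varepsilon}\leq\frac12$ there. Then $T$ is a contraction on
the bounded holomorphic functions $D\times\{|E|<K\}\to V$, and the equation
$u=\psi+Tu$ has a solution in this space. This $u$ satisfies \eqref{eq:u},
because $\ee^{S(\Lambda-\lambda)}\psi=\psi$, and $u=\psi+O(z^{-\varepsilon})$ in
$D$ by \eqref{eq:T}.

For uniqueness, let $u$ solve \eqref{eq:u} and tend to $0$ along the positive
axis. Integrating \eqref{eq:u} from $z$ to $+\infty$ gives $u=Tu$ on
$[a+1,\infty)$, so $u=0$ by \eqref{eq:T}. In particular $\Psi$ does not depend
on $K$, $\phi$ or $a$. As a solution of the linear equation \eqref{eq:ODE}, it
continues to all $x$, holomorphically in $E$. Since $K$ and $\phi<\pi$ are
arbitrary, the theorem follows.\qed

\section{The \texorpdfstring{$\Psi$}{Psi}-system}\label{sec:psi}

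Let $\lambda^{(i)}$ be the spectral radius of $\Lambda$ in $V^{(i)}$, and put
\[
\mu^{(i)}=2\cos\frac{\pi}{\hv}\,\lambda^{(i)}
=\big(\gamma^{-\frac12}+\gamma^{\frac12}\big)\lambda^{(i)}\,.
\]
By \eqref{eq:rot}, $\lambda^{(i)}$ is also the spectral radius in every
$V^{(i)}_k$. We need two simple lemmas. The first uses the conjugate cyclic
element of Kostant \cite{Kos}.

\begin{lemma}\label{lem:pos}
We have $\lambda^{(i)}>0$ for all $i\in I$.
\end{lemma}
\begin{proof}
We work in $L(\omega_i)_0$, where $e_0=e_{-\theta}$. Complete $e_0$ to an
$\mf{sl}_2$-triple $e_0,h_0,f_0$, with $f_0$ of root $\theta$. Since $-h_0$ is
the highest coroot, $\sum_{j=0}^na_jh_j=0$ for some $a_j>0$. For $j\neq l$ we
have $[e_j,f_l]=0$, and also $\tr(e_jf_l)=0$, because $e_jf_l$ shifts the
weights. So $F=\sum_{j=0}^na_jf_j$ commutes with $\Lambda$, and
\[
\tr(\Lambda F)=\sum_{j=0}^na_j\tr(e_jf_j)=\frac12\sum_{j=0}^na_j\tr(h_j^2)>0\,.
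\]
If $\Lambda$ were nilpotent, $\Lambda F$ would be nilpotent and would have
trace zero.
\end{proof}

By \eqref{eq:rho}, multiplying $e_{-\theta}$ by $c^{\hv}$, with $c\in\mb C^*$,
multiplies the eigenvalues of $\Lambda$ by $c$. We may therefore scale
$e_{-\theta}$ once and for all so that
\begin{equation}\label{eq:norm}
\lambda^{(1)}\in\Spec V^{(1)}\,.
\end{equation}
This includes the normalization made in \cite{MRV}; see Remark \ref{rem:norm}.

For $X\in\mf g$ and a $\mf g$-module $U$, let $\tau(X,U)$ be the largest real
part of an eigenvalue of $X$ in $U$. We use the same notation for $\Lambda$ in
an evaluation representation.

\begin{lemma}\label{lem:tau}
For every $X\in\mf g$ and $i\in I$,
\[
\tau\big(X,\Ext L(\omega_i)\big)=\tau\big(X,L(\eta_i)\big)
=\sum_{j\in I}B_{ij}\,\tau\big(X,L(\omega_j)\big)\,.
\]
\end{lemma}
\begin{proof}
The eigenvalues do not change if $X$ is replaced by its semisimple part or by a
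conjugate. So we may assume that $X\in\mf h$ and, using the Weyl group, that
$\Re\alpha_j(X)\geq0$ for all $j$. If $U$ has a weight $\eta$ such that all its
weights are $\leq\eta$, then $\tau(X,U)=\Re\eta(X)$. By Section \ref{sec:mi},
each of the three expressions equals $\Re\eta_i(X)$.
\end{proof}

\begin{proposition}\label{prop:main}
The following statements hold for all $i\in I$.
\begin{enumerate}[(a)]
\item $\mu^{(i)}=\sum_{j}B_{ij}\lambda^{(j)}$.
\item $\lambda^{(i)}$ is a maximal eigenvalue of $\Lambda$ in $V^{(i)}$. Let
$\psi^{(i)}$ be an eigenvector for it.
\item $\mu^{(i)}$ is a maximal eigenvalue in $\Ext V^{(i)}_{1/2}$ and in
$M^{(i)}$, with respective eigenvectors
\[
\psi^{(i)}_\wedge=\psi^{(i)}_{-\frac12}\wedge\psi^{(i)}_{\frac12}\,,\qquad
\psi^{(i)}_\otimes=\bigotimes_{j\in I}\big(\psi^{(j)}\big)^{\otimes B_{ij}}\,.
\]
\item The vectors $\psi^{(1)},\dots,\psi^{(n)}$ can be scaled so that
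$m_i(\psi^{(i)}_\wedge)=\psi^{(i)}_\otimes$ for all $i$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) In $V^{(i)}_k$ the element $\Lambda$ acts as $X=e+\zeta e_{-\theta}$ for
some $|\zeta|=1$, and $X$ has spectral radius $\lambda^{(j)}$ in $L(\omega_j)$.
Let $\nu,\nu'$ occupy two different places in the list $\Spec V^{(i)}_k$, so
that $\nu+\nu'$ is an eigenvalue of $X$ in $\Ext L(\omega_i)$. Choose $|c|=1$
with $c(\nu+\nu')\geq0$. Lemma \ref{lem:tau}, applied to $cX$, gives
\begin{equation}\label{eq:key}
|\nu+\nu'|\leq\sum_{j\in I}B_{ij}\lambda^{(j)}\,.
\end{equation}
By \eqref{eq:rot} and Lemma \ref{lem:pos} we may take $|\nu|=\lambda^{(i)}$ and
$\nu'=\gamma\nu\neq\nu$. This yields $\mu^{(i)}\leq\sum_jB_{ij}\lambda^{(j)}$.
The symmetric matrix $B$ has an eigenvector $\xi$ with positive entries and
eigenvalue $2\cos(\pi/\hv)$, see Appendix \ref{app}. Hence
\[
\sum_{i\in I}\xi_i\Big(\sum_{j\in I}B_{ij}\lambda^{(j)}-\mu^{(i)}\Big)=0\,.
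\]
All terms are non-negative, so they all vanish. This proves (a), and the right
side of \eqref{eq:key} equals $\mu^{(i)}$.

\smallskip
(b) Since $\mu^{(i)}<2\lambda^{(i)}$, inequality \eqref{eq:key} shows that every
eigenvalue of modulus $\lambda^{(i)}$ is simple. It remains to prove that
$\lambda^{(i)}\in\Spec V^{(i)}$. For $i=1$ this is \eqref{eq:norm}. If it holds
for some $i$, then $\Spec V^{(i)}_{1/2}$ contains the two distinct numbers
$\nu_\pm=\gamma^{\pm1/2}\lambda^{(i)}$. By (a) and Lemma \ref{lem:tau},
\[
\sum_{j\in I}B_{ij}\lambda^{(j)}=\nu_++\nu_-
\leq\tau\big(\Lambda,\Ext V^{(i)}_{1/2}\big)
=\sum_{j\in I}B_{ij}\,\tau\big(\Lambda,V^{(j)}\big)\,.
\]
But $\tau(\Lambda,V^{(j)})\leq\lambda^{(j)}$, with equality only if
$\lambda^{(j)}\in\Spec V^{(j)}$. So the claim passes from $i$ to all its
neighbours, and the Dynkin diagram is connected.

\smallskip
(c) The assertion about $M^{(i)}$ follows from (a) and (b). The eigenvalues
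$\nu_\pm$ in $V^{(i)}_{1/2}$ are simple and have real part $\mu^{(i)}/2$. Let
$\nu$ be any other eigenvalue. Since $\nu_+-\nu_-$ is not real, at least one of
the numbers $\nu+\nu_\pm$ is not real. Its modulus is at most $\mu^{(i)}$ by
\eqref{eq:key}, so its real part is less than $\mu^{(i)}$. Thus
$\Re\nu<\mu^{(i)}/2$. Therefore $\nu_++\nu_-=\mu^{(i)}$ is maximal in the
exterior square, with eigenvector $\psi^{(i)}_\wedge$.

\smallskip
(d) By Lemma \ref{lem:tau}, the copies of $L(\eta_i)$ in $\Ext V^{(i)}_{1/2}$
and in $M^{(i)}$ carry an eigenvalue of real part $\mu^{(i)}$. By (c), they must
contain $\psi^{(i)}_\wedge$ and $\psi^{(i)}_\otimes$ respectively. As $m_i$ is
an isomorphism between these copies,
$m_i(\psi^{(i)}_\wedge)=c_i\psi^{(i)}_\otimes$ with $c_i\neq0$. Replacing each
$\psi^{(j)}$ by $\ee^{s_j}\psi^{(j)}$ multiplies $c_i$ by
$\exp\sum_jC_{ij}s_j$. Since $C$ is invertible, we can make every $c_i$ equal
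to $1$.
\end{proof}

\begin{remark}\label{rem:norm}
The proof of (c), together with \eqref{eq:rot}, shows that the convex hull of
$\Spec V^{(i)}$ is the regular polygon with vertices $\gamma^k\lambda^{(i)}$,
$k\in\mb Z$ (a segment in type $A_1$). Rescaling $e_{-\theta}$ only rotates and
dilates this polygon, and a maximal eigenvalue has to be a vertex on the
positive axis. Hence \eqref{eq:norm} holds for every choice of $e_{-\theta}$
for which $V^{(1)}$ has a maximal eigenvalue. In \cite{MRV} this eigenvalue
is $1$.
\end{remark}

Scale the $\psi^{(i)}$ as in Proposition \ref{prop:main}(d), and let
$\Psi^{(i)}$ be the corresponding subdominant solutions in $V^{(i)}$, given by
Theorem \ref{thm:asym}. Put
\[
A_i(E)=\exp\Big(\frac{2\pi\sin(\pi/\hv)}{\hv(M+1)}\,\lambda^{(i)}\kappa(E)\Big)\,.
\]
Thus $A_i=1$ unless $\frac{M+1}{M\hv}$ is an integer.

\begin{theorem}\label{thm:psi}
For all $M>0$, $\ell\in\mf h$ and $i\in I$,
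\begin{equation}\label{eq:Psi}
m_i\big(\Psi^{(i)}_{-\frac12}(x,E)\wedge\Psi^{(i)}_{\frac12}(x,E)\big)
=A_i(E)\bigotimes_{j\in I}\Psi^{(j)}(x,E)^{\otimes B_{ij}}\,.
\end{equation}
\end{theorem}
\begin{proof}
Both sides solve \eqref{eq:ODE} in $M^{(i)}$. The operator $q^{-\rho}$ acts
factorwise on tensors and commutes with $m_i$. So by Corollary \ref{cor:asym}
and Proposition \ref{prop:main}(a),(d), both sides have the form
\[
A_i(E)\,\ee^{-\mu^{(i)}S}q^{-\rho}\big(\psi^{(i)}_\otimes+o(1)\big)
\qquad\text{as }x\to+\infty\,.
\]
Since $\mu^{(i)}$ is maximal in $M^{(i)}$, they coincide by the uniqueness in
Theorem \ref{thm:asym}.
\end{proof}

\section{The \texorpdfstring{$Q$}{Q}-system}\label{sec:Q}

We now express \eqref{eq:Psi} in a basis of solutions normalized at $x=0$. Put
$\sigma=M\hv+1$ and $\Sigma=\mb Z_{\geq0}+\sigma\mb Z_{\geq0}$. We call
$\ell\in\mf h$ \emph{generic} if, in each $L(\omega_i)$, no two eigenvalues of
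$\ell$ differ by a non-zero element of $\Sigma$. This excludes a locally finite
union of hyperplanes. For $M\hv\in\mb Z$ the condition is weaker than the
non-resonance used in \cite{MRV}. In particular it allows $\ell=0$, which
therefore needs no separate treatment.

\subsection{Solutions at \texorpdfstring{$x=0$}{x=0}}

\begin{lemma}\label{lem:Y}
Let $\ell$ be generic. In $V^{(i)}_k$, equation \eqref{eq:ODE} has a unique
matrix solution given by an absolutely convergent series
\[
Y^{(i)}_k(x,E)=\Big(\sum_{d\in\Sigma}P_d(E)\,x^d\Big)x^{-\ell}\,,\qquad P_0=1\,.
\]
It is invertible and entire in $E$, and it satisfies
\begin{gather}
\omega^{-k\rho}\,Y^{(i)}_0(\omega^kx,\Omega^kE)
=Y^{(i)}_k(x,E)\,\omega^{-k(\ell+\rho)}\,,\label{eq:Yrot}\\
m_i\circ\Ext Y^{(i)}_{1/2}
=\Big(\bigotimes_{j\in I}\big(Y^{(j)}_0\big)^{\otimes B_{ij}}\Big)\circ m_i\,.
\label{eq:Ym}
\end{gather}
\end{lemma}
\begin{proof}
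With $P_d=0$ for $d\notin\Sigma$, the differential equation amounts to
\begin{equation}\label{eq:rec}
(d+\ad\ell)P_d=-(e-Ee_0)P_{d-1}-e_0P_{d-\sigma}\,.
\end{equation}
For $0\neq d\in\Sigma$ the operator $d+\ad\ell$ is invertible, with inverse
$O(1/d)$. So the $P_d$ are uniquely determined polynomials in $E$, and
$\|P_d\|\leq\frac cd(\|P_{d-1}\|+\|P_{d-\sigma}\|)$ for $E$ in a given disc.
For any $r>0$ the numbers $r^d\|P_d\|$ are then bounded, since for
$d\geq c(r+r^\sigma)$ each is at most the maximum of the preceding ones. As
$\Sigma$ has $O(d^2)$ elements below $d$, the series converges locally
uniformly in $(x,E)$. Its sum tends to $1$ as $x\to0$, so $Y^{(i)}_k$ is
invertible.

By \eqref{eq:Psik}, the matrix
$\omega^{-k\rho}Y^{(i)}_0(\omega^kx,\Omega^kE)\omega^{k(\ell+\rho)}$ is a
solution in $V^{(i)}_k$. It has the prescribed form, which proves
\eqref{eq:Yrot}.

Both sides of \eqref{eq:Ym} solve \eqref{eq:ODE} in $M^{(i)}$, and both have the
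form $(\sum_dP_dx^d)x^{-\ell}$ with $P_d:\Ext V^{(i)}_{1/2}\to M^{(i)}$ and
$P_0=m_i$. So their coefficients obey \eqref{eq:rec}, and they agree whenever
all the operators $d+\ad\ell$, $0\neq d\in\Sigma$, are invertible on this space
of linear maps. This is the case for a dense set of $\ell$. The coefficients
depend continuously on generic $\ell$, so they agree for every generic $\ell$.
\end{proof}

\subsection{Spectral determinants and the Bethe Ansatz}
Define entire functions $\mathbf Q^{(i)}:\mb C\to L(\omega_i)$ by
\[
\Psi^{(i)}(x,E)=Y^{(i)}_0(x,E)\,\mathbf Q^{(i)}(E)\,.
\]
Fix an element $w$ of the Weyl group, and choose non-zero vectors
$\chi^{(i)},\varphi^{(i)}\in L(\omega_i)$ of weights $w(\omega_i)$ and
$w(\omega_i-\alpha_i)$. Weight multiplicities are Weyl invariant. Hence these
two weights have multiplicity one, and so does $w(\eta_i)$ in each of
$\Ext L(\omega_i)$, $L(\eta_i)$ and $M^{(i)}$. We can therefore scale
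$\varphi^{(i)}$ so that
\begin{equation}\label{eq:chi}
m_i\big(\chi^{(i)}\wedge\varphi^{(i)}\big)
=\bigotimes_{j\in I}\big(\chi^{(j)}\big)^{\otimes B_{ij}}\,.
\end{equation}
The \emph{generalized spectral determinants} are the coefficients in
\[
\mathbf Q^{(i)}(E)=Q^{(i)}(E)\,\chi^{(i)}+\widetilde Q^{(i)}(E)\,\varphi^{(i)}
+(\text{vectors of other weights})\,.
\]
The determinants of \cite{MRV} are obtained when $M\hv\in\mb Z$ and
$\Re w(\alpha_j)(\ell)>0$ for all $j$. In that case the monodromy matrix of
$Y^{(i)}_0$ is $\ee^{-2\pi\ii\ell}$, and $Y^{(i)}_0\chi^{(i)}$,
$Y^{(i)}_0\varphi^{(i)}$ are its two most singular eigensolutions.

\begin{theorem}\label{thm:QQ}
Let $\ell$ be generic and put $\theta_i=w(\alpha_i)(\ell+\rho)$. The functions
$Q^{(i)}$ and $\widetilde Q^{(i)}$ are entire, and for every $i\in I$
\begin{equation}\label{eq:QQ}
\begin{split}
A_i(E)\prod_{j\in I}Q^{(j)}(E)^{B_{ij}}
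={}&\omega^{\frac{\theta_i}2}\,Q^{(i)}(\Omega^{-\frac12}E)\,
\widetilde Q^{(i)}(\Omega^{\frac12}E)\\
&-\omega^{-\frac{\theta_i}2}\,Q^{(i)}(\Omega^{\frac12}E)\,
\widetilde Q^{(i)}(\Omega^{-\frac12}E)\,.
\end{split}
\end{equation}
\end{theorem}
\begin{proof}
The functions are entire because $\mathbf Q^{(i)}$ is. By \eqref{eq:Yrot} we
have $\Psi^{(i)}_k=Y^{(i)}_k\mathbf Q^{(i)}_k$, where
$\mathbf Q^{(i)}_k(E)=\omega^{-k(\ell+\rho)}\mathbf Q^{(i)}(\Omega^kE)$.
Moreover $Y^{(i)}_{-1/2}=Y^{(i)}_{1/2}$, since the two representations
coincide. Substitute this in \eqref{eq:Psi} and cancel the matrices $Y$ by means
of \eqref{eq:Ym}. The result is
\[
m_i\big(\mathbf Q^{(i)}_{-\frac12}\wedge\mathbf Q^{(i)}_{\frac12}\big)
=A_i\bigotimes_{j\in I}\big(\mathbf Q^{(j)}\big)^{\otimes B_{ij}}\,.
\]
By \eqref{eq:chi}, the component of weight $w(\eta_i)$ of this identity is
\eqref{eq:QQ}.
\end{proof}

\begin{corollary}\label{cor:BA}
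Let $\ell$ be generic. At every zero $E^*$ of $Q^{(i)}$,
\begin{equation}\label{eq:BApoly}
\sum_{\pm}\omega^{\mp\frac{\theta_i}2}A_i(\Omega^{\mp\frac12}E^*)\,
Q^{(i)}(\Omega^{\pm1}E^*)\prod_{j\in I}Q^{(j)}(\Omega^{\mp\frac12}E^*)^{B_{ij}}=0\,.
\end{equation}
In particular, if $\frac{M+1}{M\hv}\notin\mb Z$, then the Bethe Ansatz equation
\eqref{eq:BA} holds whenever its denominators are non-zero, with
\[
\beta_j=-\frac{w(\omega_j)(\ell+\rho)}{M\hv}\,.
\]
\end{corollary}
\begin{proof}
At $E=\Omega^{\mp1/2}E^*$ the right side of \eqref{eq:QQ} reduces to
$\pm\omega^{\pm\theta_i/2}Q^{(i)}(\Omega^{\mp1}E^*)\widetilde Q^{(i)}(E^*)$. So
the two terms of \eqref{eq:BApoly} are
$\pm Q^{(i)}(\Omega E^*)Q^{(i)}(\Omega^{-1}E^*)\widetilde Q^{(i)}(E^*)$, and they
cancel. When $A_i=1$, their quotient is the left side of \eqref{eq:BA}, because
$\alpha_i=\sum_jC_{ij}\omega_j$ gives
$\omega^{-\theta_i}=\prod_j\Omega^{\beta_jC_{ij}}$.
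\end{proof}

\begin{remark}\label{rem:compare}
The factor $A_i$ is absent from \cite{MRV}, where the term of \eqref{eq:Srot}
produced by the logarithm is omitted. Among the potentials with $M\hv\in\mb Z$,
it differs from $1$ only for the harmonic oscillator $\hv=2$, $M=1$. Also, in
the arXiv text of \cite{MRV} the $Q\widetilde Q$-system is printed with
$-\theta_i$ in place of $\theta_i$, and $\beta_j$ with the coefficient
$1/(2M\hv)$ in place of $-1/(M\hv)$. The following example checks
\eqref{eq:QQ} independently, and shows that $A_i$ cannot be dropped.
\end{remark}

\begin{example}\label{ex}
Take $\mf g=\mf{sl}_2$, $e_{-\theta}=f_1$, $M=1$, $\ell=0$ and $w=1$, with
$\chi^{(1)}=v_1$ and $\varphi^{(1)}=-f_1v_1$. Then $\lambda^{(1)}=\theta_1=1$,
$\kappa(E)=-E/2$ and $\Omega^{1/2}=\ii$. The normalized eigenvector is
$\psi^{(1)}=c(v_1+f_1v_1)$ with $c^2=\ii/2$. We have
$\Psi^{(1)}=c(y\chi^{(1)}+y'\varphi^{(1)})$, where $y$ is the solution of
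$y''=(x^2-E)y$ with $y\sim x^{(E-1)/2}\ee^{-x^2/2}$. The classical values of
this parabolic cylinder function and of its derivative at $x=0$ give
\[
Q^{(1)}(E)=\frac{c\sqrt\pi}{\Gamma\big(\frac{3-E}4\big)}\,,\qquad
\widetilde Q^{(1)}(E)=-\frac{2c\sqrt\pi}{\Gamma\big(\frac{1-E}4\big)}\,.
\]
By the reflection formula, the right side of \eqref{eq:QQ} equals
\[
-\ii\Big(\ee^{\frac{\pi\ii}4}\sin\frac{\pi(1-\ii E)}4
-\ee^{-\frac{\pi\ii}4}\sin\frac{\pi(1+\ii E)}4\Big)=\ee^{-\pi E/4}=A_1(E)\,.
\]
\end{example}

\appendix
\section{A positive eigenvector of the incidence matrix}\label{app}

It is classical that $B$ has a positive eigenvector $\xi$ with eigenvalue
$2\cos y$, where $y=\pi/\hv$; see for instance \cite[Chapter 1]{GHJ}. We include
a direct verification, so that no theory of Coxeter transformations enters
through this fact.

Every $ADE$ diagram consists of three paths with a common endpoint. Let $a,b,c$
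be their numbers of nodes, the common node being counted in each:
\[
\begin{array}{c|c|c|c|c|c}
&A_n&D_n&E_6&E_7&E_8\\ \hline
(a,b,c)&(1,1,n)&(2,2,n-2)&(2,3,3)&(2,3,4)&(2,3,5)\\
\hv&n+1&2n-2&12&18&30
\end{array}
\]
On a path with $l$ nodes, give the $k$-th node from the free end the value
$\sin ky/\sin ly>0$, so that the common node has value $1$. The identity
$\sin(k-1)y+\sin(k+1)y=2\cos y\sin ky$ gives the eigenvalue equation at all the
other nodes. At the common node the equation reads
\[
\cot ay+\cot by+\cot cy=\cot y\,.
\]
In type $A_n$ this holds because $\cot ny=-\cot y$. In the other types $a=2$
and $b+c=n$. Since $\cot y-\cot2y=1/\sin2y$, the equation becomes
\[
\sin ny\,\sin2y=\sin by\,\sin cy\,.
\]
In type $D_n$ this follows from $ny+(n-2)y=\pi$. In types $E_6$, $E_7$ and
$E_8$ it reads, respectively,
\begin{gather*}
\sin90^\circ\sin30^\circ=\sin^245^\circ\,,\qquad
\sin70^\circ\sin20^\circ=\sin30^\circ\sin40^\circ\,,\\
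\sin48^\circ\sin12^\circ=\sin18^\circ\sin30^\circ\,.
\end{gather*}
The first is evident, the second is the double angle formula, and the third is
equivalent to $\cos36^\circ-\cos72^\circ=\frac12$.

\end{document}
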